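\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calV}{\mathcal V}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Suppression of Shocks and Implosions by Stirring]{Suppression of Shocks and Implosions by Stirring in the Compressible Euler and Other Fluid Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
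We show that stirring can prevent singularities in a fluid even when there is no dissipation for it to enhance.
For a general class of compressible models on $\T^d$, $d\ge2$, and any bounded set of initial data in a Sobolev space, we construct one smooth body force for which all the corresponding solutions are global and classical.
The force takes values in a fixed finite dimensional space.
It consists of short impulses that multiply the unknown velocity field by a prescribed matrix and return each fluid particle to its place.

In particular, a single force prevents shocks in the compressible Euler equations for all time and for an arbitrarily large ball of data.
The same holds for the Euler-Poisson system, ideal magnetohydrodynamics, and the Keller-Segel model with inertia.
For the barotropic Navier-Stokes equations, whose solutions can implode, it suffices to stir for a finite time.
\end{abstract}

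\maketitle

\section{Introduction and main results}

A strong prescribed flow can keep solutions of a non-linear PDE from blowing up.
Kiselev and Xu~\cite{KX16} proved this for the Keller-Segel system (see also~\cite{BH17}).
Iyer, Xu, and Zlato\v s~\cite{IXZ21} then showed that it is a general feature of parabolic equations: for a large class of non-linearities, any drift with a small enough dissipation time controls all solutions that start in a given ball.
Random or deterministic transport terms have a similar effect on the 3D incompressible Navier-Stokes equations~\cite{FL21,FHLN22,Agr26}, and a related noise delays blow-up in the incompressible Euler equations~\cite{JR26}.
In all these results, the added term either enhances a diffusion or produces an effective one.

The most familiar singularities of fluids are shocks, and they lie outside this picture.
They form in hyperbolic equations, which have no diffusion, and their formation is stable under perturbation of the data~\cite{Lax64,Sid85,Chr07,BSV23}.
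In this paper we prove that they too can be suppressed by stirring, for all time and simultaneously for all data in an arbitrarily large ball.
We do not add a transport term to the equations.
The fluid is stirred by an ordinary body force $f(t,x)$, which is fixed before the initial datum is chosen.

\subsection*{Suppression of blow-up in general compressible models.}

Throughout, $\T^d=(\R/2\pi\mathbb Z)^d$ and, unless stated otherwise, $d\ge 2$.
We fix an integer $s>\frac d2+4$.
The unknown is $W=(Q,v)$, where $v$ is the velocity and $Q\in\R^n$ lists the other state variables, such as the logarithm of the density, the entropy, and the magnetic field.
We consider the system
\begin{equation}\label{e:main}
\begin{aligned}
 \partial_tQ+v\cdot\nabla Q&=\sum_{i,j}X_{ij}(Q)\,\partial_jv_i\,,\\
 \partial_tv_i+v\cdot\nabla v_i&=\sum_jX_{ij}(Q)\cdot A(Q)\partial_jQ+\chi\,\partial_ic+\frac{(Lv)_i}{\rho}-\alpha v_i+f_i\,,\\
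 -\Delta c&=\rho-\bar\rho\,.
\end{aligned}
\end{equation}
Here $\rho=\rho(Q)$ is the density, a bar denotes the mean over $\T^d$, and $\chi\in\R$ and $\alpha\ge0$ are constants.
The viscous operator is $L=\mu\Delta+\lambda\nabla\dv$, where either $\mu>0$ and $\lambda\ge0$, or $\mu=\lambda=0$.
With $E_{ij}$ denoting the matrix units, our hypotheses are as follows.

\begin{enumerate}
\item[(H1)] There is a smooth action $(F,Q)\mapsto F*Q$ of the group $GL^+(d,\R)$ on $\R^n$ such that
\[
 X_{ij}(Q)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}(I+\epsilon E_{ij})*Q\,.
\]
The function $\rho$ is smooth and positive, and $\rho(F*Q)=\rho(Q)/\det F$.
\item[(H2)] The $n\times n$ matrix $A(Q)$ is symmetric, positive definite, and smooth in $Q$.
\end{enumerate}

The first hypothesis says that the state of a fluid element is determined by its initial state and its deformation gradient.
The second makes the first order part of~\eqref{e:main} symmetric hyperbolic.

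All our forces take values in the space
\[
 \calV:=\operatorname{span}\Big\{e_j,\ \ e_i\sin x_j,\ \ e_j\sin 2x_j,\ \ \frac{e_k\sin x_j}{5+3\cos x_j}\ :\ 1\le i,j,k\le d,\ k\ne j\Big\}\,,
\]
which depends only on $d$.
Our first main result is the following.

\begin{theorem}\label{t:main}
Assume (H1)--(H2), let $\calB\subset H^s(\T^d)$ be bounded, and let $\epsilon>0$.
There is $f\in C^\infty([0,\infty);\calV)$ such that for every $W_0=(Q_0,v_0)\in\calB$, the system~\eqref{e:main} has a unique global solution $W\in C([0,\infty);H^s)$ with $W(0)=W_0$.
This solution is smooth if $W_0$ is.
Moreover, there is a set $\mathcal I\subset(0,\infty)$ of measure at most $\epsilon$, independent of $W_0$, such that
\[
 f(t)=0\qquad\text{and}\qquad\norm{Q(t)-Q_0}_{H^{s-2}}\le\epsilon\qquad\text{for all }t\notin\mathcal I\,.
\]
\end{theorem}

It is essential that $f$ does not depend on $W_0$.
For one smooth datum, one could choose any smooth $v$, solve the first equation for $Q$, and read off a force from the second.

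\begin{remark*}
The force in Theorem~\ref{t:main} is not divergence-free, and our construction gives no bound on it that is uniform in time.
We do not know whether a bounded or time-periodic force can suppress shocks forever in an ideal fluid.
For viscous fluids we do obtain a bounded force, in Theorem~\ref{t:NS} below.
\end{remark*}

\subsection*{Impulses that rotate the velocity.}

When $L=0$ and $\alpha=0$, the unforced system is reversible: a fluid whose velocity is suddenly reversed retraces its past.
If this could be done repeatedly, the fluid would never get far enough to form a shock.
The apparent obstacle is that a force which reverses $v$ would have to know $v$.
Our second result shows that it does not.

\begin{theorem}\label{t:impulse}
Assume (H1)--(H2), let $\calB\subset H^s$ be bounded, $M\in SL(d,\R)$, and $\delta>0$.
There are $\tau\in(0,\delta)$ and $f\in C_c^\infty((0,\tau);\calV)$ such that the solutions to~\eqref{e:main} with data in $\calB$ exist on $[0,\tau]$, form a bounded subset of $C([0,\tau];H^s)$, and satisfy
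\[
 \norm{W(\tau)-(Q_0,Mv_0)}_{H^{s-1}}\le\delta\,.
\]
\end{theorem}

For $d=2$ we can take $M=-I$, so a fixed force carries out Loschmidt's velocity reversal on every flow in $\calB$ at once.

The mechanism is simple to describe.
A strong force superimposes a fast flow $U$ on the fluid.
Along its trajectories, line elements evolve with the generator $\nabla U$, while the residual velocity $v-U$ evolves with the generator $-\nabla U$.
As these matrices do not commute at different times, $U$ can bring all particles back to their starting points without restoring the residual velocity.
We find explicit flows for which the net effect is any given constant matrix of determinant one.

To prove Theorem~\ref{t:main} we cycle rapidly through a finite group of rotations.
This slows down the hyperbolic part of~\eqref{e:main} by any prescribed factor, and it does not weaken the viscosity.
Averaging out a dynamics by a group of fast pulses is an idea from magnetic resonance and quantum control, where it is known as spin echo or dynamical decoupling~\cite{Hah50,VKL99}.
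The use of a large reference flow that starts and ends at rest goes back to Coron's return method~\cite{Cor96}, and fast finite dimensional forcing of fluids to Agrachev and Sarychev~\cite{AS05}.

\subsection*{Suppression of shocks in gas dynamics.}

The main example of~\eqref{e:main} is the compressible Euler system
\begin{equation}\label{e:euler}
 \partial_t\rho+\dv(\rho v)=0\,,\qquad
 \partial_tS+v\cdot\nabla S=0\,,\qquad
 \partial_tv+v\cdot\nabla v+\frac{\nabla p}{\rho}=f\,.
\end{equation}
Here $S$ is the entropy, and the pressure $p(\rho,S)$ is any smooth function on $(0,\infty)\times\R$ with $\partial_\rho p>0$.
Adding $\chi\nabla c-\alpha v$ to the force gives the Euler-Poisson system of self-gravitating or charged gases, as well as the Keller-Segel model with inertia~\cite{CS07}.

\begin{theorem}\label{t:euler}
For each $d\ge2$ and $R>0$ there is $f\in C^\infty([0,\infty);\calV)$ such that all solutions to~\eqref{e:euler} with
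$\norm{(\ln\rho_0,S_0,v_0)}_{H^s}\le R$
are global and classical, with $\rho>0$.
The same is true with the additional force $\chi\nabla c-\alpha v$, and for the equations of ideal compressible magnetohydrodynamics on $\T^3$.

For $d=1$ and $p=\rho^3/3$, the conclusion fails for every $R>0$ and every smooth force.
\end{theorem}

To our knowledge, no open set of data was previously known to give global classical solutions of~\eqref{e:euler} on a torus, for any prescribed $f(t,x)$.
On $\R^d$, expanding gases can stay smooth~\cite{Gra98}, but a gas on a torus has no room to expand.
Fast rotation prevents breakdown in pressureless flows~\cite{LT04} and delays it in the presence of pressure~\cite{CT08}.
The closest result in control theory is due to Nersisyan~\cite{Ner11}, who proved approximate controllability of the 3D compressible Euler system by a finite dimensional force.
There the force is chosen after the initial datum.

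\subsection*{Suppression of implosions in viscous fluids.}

Viscosity does not rule out singularities in the barotropic Navier-Stokes equations
\begin{equation}\label{e:NS}
 \partial_t\rho+\dv(\rho v)=0\,,\qquad
 \rho(\partial_tv+v\cdot\nabla v)+\nabla p(\rho)=Lv+\rho f\,.
\end{equation}
For certain pressure laws, smooth solutions with $f=0$ implode in finite time on $\R^3$~\cite{MRRS22} and on $\T^3$~\cite{CGSS23}.
The density in~\eqref{e:NS} does not diffuse, so the dissipation time criterion of~\cite{IXZ21} does not apply.
Slowing down the hyperbolic part, however, amounts to increasing the viscosity.
This allows us to switch the force off after a finite time.

\begin{theorem}\label{t:NS}
Let $d\ge 2$, $\mu>0$, $\lambda\ge0$, and let $p\in C^\infty(0,\infty)$ satisfy $p'>0$.
For each $R>0$ there is $f\in C_c^\infty((0,\infty);\calV)$ such that every solution to~\eqref{e:NS} with $\norm{(\ln\rho_0,v_0)}_{H^s}\le R$ is global and classical, and converges exponentially in $H^{s-2}$ to a constant state.
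\end{theorem}

\subsection*{Organization of the paper.}

In Section~\ref{s:general} we derive Theorem~\ref{t:main} from Theorem~\ref{t:impulse}.
Sections~\ref{s:shocks} and~\ref{s:viscous} contain the proofs of Theorems~\ref{t:euler} and~\ref{t:NS}.
The impulses of Theorem~\ref{t:impulse} are constructed in Section~\ref{s:impulse}.

\section{Global regularity for general models}\label{s:general}

We write~\eqref{e:main} as $\partial_tW=\calF(W)+(0,f)$, and split
\[
 \calF(W)=\calE(W)+(0,\rho^{-1}Lv-\alpha v)\,.
\]
Thus $\calE$ consists of the first order terms and $\chi\nabla c$.
For $\sigma\in[0,1)$, the \emph{slowed system} is
\begin{equation}\label{e:slow}
 \partial_t\wt W=\sigma\calE(\wt W)+\big(0,\rho(\wt Q)^{-1}L_\sigma\wt v-\alpha\wt v\big)\,,
 \qquad
 L_\sigma:=\Big(\mu+\frac{(1-\sigma)\lambda}{d}\Big)\Delta+\sigma\lambda\nabla\dv\,.
\end{equation}
Both Theorem~\ref{t:main} and Theorem~\ref{t:NS} rest on the fact that stirring can make~\eqref{e:main} follow~\eqref{e:slow}.

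\begin{proposition}\label{p:slow}
Let $\sigma\in[0,1)$ and $T,\delta>0$.
Suppose that the solutions $\wt W$ to~\eqref{e:slow} with data in a set $\calB$ exist on $[0,T]$ and form a bounded subset of $C([0,T];H^s)$.
Then there are $T'\in(T,T+\delta]$, a finite union of open intervals $\mathcal I\subset(0,T')$ with $|\mathcal I|=T'-T$, and $f\in C_c^\infty(\mathcal I;\calV)$ with the following properties.
The solutions $W$ to~\eqref{e:main} with data in $\calB$ exist on $[0,T']$ and form a bounded subset of $C([0,T'];H^s)$.
If $W(0)=\wt W(0)\in\calB$ and $\theta(t):=|[0,t]\setminus\mathcal I|$, then
\[
 \norm{W(T')-\wt W(T)}_{H^{s-2}}\le\delta\,,
 \qquad
 \sup_{t\in[0,T']\setminus\mathcal I}\norm{Q(t)-\wt Q(\theta(t))}_{H^{s-2}}\le\delta\,.
\]
\end{proposition}

Before the proof we collect some standard facts.
For smooth $f$ and data in $H^s$, the system~\eqref{e:main} has a unique local solution in $C_tH^s$, which can be continued as long as its $H^s$ norm is bounded.
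See~\cite{Maj84} for $L=0$ and~\cite{Kaw83} for $\mu>0$; the term $\chi\nabla c$ is a locally Lipschitz map on $H^s$ and does not affect the proofs.
As usual, the energy identities below are justified by mollification.
We will use the Moser estimates (see~\cite[Ch.~13]{Tay11})
\begin{equation}\label{e:moser}
\begin{gathered}
 \norm{[\partial^\beta,g]h}_{L^2}\le C\big(\norm{\nabla g}_{L^\infty}\norm{h}_{H^{k-1}}+\norm{g}_{H^k}\norm{h}_{L^\infty}\big)\qquad(|\beta|\le k)\,,\\
 \norm{G(Q)}_{H^k}\le C(G,\norm{Q}_{L^\infty})\,(1+\norm{Q}_{H^k})\qquad(G\text{ smooth})\,.
\end{gathered}
\end{equation}
Define
\[
 \ip{(Q_1,v_1),(Q_2,v_2)}_Q:=\int_{\T^d}\big(Q_1\cdot A(Q)Q_2+v_1\cdot v_2\big)\,dx\,,
 \qquad
 H_k(W):=\sum_{|\beta|\le k}\ip{\partial^\beta W,\partial^\beta W}_Q\,.
\]
By (H2), $H_k(W)$ is comparable to $\norm{W}_{H^k}^2$, with constants depending on $\norm{Q}_{L^\infty}$.
For $M\in SO(d)$ let
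\[
 R_M(Q,v):=(Q,Mv)\,,\qquad\calF_M:=R_M^{-1}\circ\calF\circ R_M\,.
\]
Note that $R_M$ preserves $\ip{\cdot,\cdot}_Q$, $H_k$, and all the $H^k$ and $C^k$ norms.

\begin{lemma}\label{l:energy}
Let $M\in SO(d)$ and $k\ge1$.
If $\partial_tW=\calF_M(W)$ and $\norm{W}_{C^2}\le K$, then
\begin{equation}\label{e:tame}
 \frac d{dt}H_k(W)\le C(k,K)\,(1+H_k(W))\,.
\end{equation}
If $W=(Q,v)$ and $W'$ both have $C^2$ norm at most $K$, then
\begin{equation}\label{e:stab}
 \ip{W-W',\calF_M(W)-\calF_M(W')}_Q\le C(K)\norm{W-W'}_{L^2}^2\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $M=I$.
Apply $\partial^\beta$ to the equation and pair the result with $\partial^\beta W$.
The terms coming from $\calE$ that contain $|\beta|+1$ derivatives of $W$ are the transport terms and
\[
 \sum_{i,j}\int_{\T^d}A(Q)X_{ij}(Q)\cdot\partial_j\big(\partial^\beta Q\,\partial^\beta v_i\big)\,dx\,.
\]
After an integration by parts they are at most $CH_k$.
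The commutators and $\chi\nabla c$ contribute at most $C(1+H_k)$ by~\eqref{e:moser}, and $\partial_tA(Q)$ is bounded in $L^\infty$.
If $\mu>0$, an integration by parts and~\eqref{e:moser} bound the viscous terms by
\[
 -C^{-1}\norm{\nabla v}_{H^k}^2+C\norm{v}_{H^k}\big(1+\norm{\nabla v}_{H^k}+\norm{Q}_{H^k}\big)\le C(1+H_k)\,.
\]
This proves~\eqref{e:tame}.
The same computation for $W-W'$, with $\beta=0$, gives~\eqref{e:stab}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:slow}]
\emph{Step 1: The average.}
Let $\Gamma\subset SO(d)$ be the group of signed permutation matrices of determinant one.
It contains the quarter turn in each coordinate plane.
Since $d\ge2$, it fixes no non-zero vector, and every symmetric matrix commuting with it is a multiple of $I$.
Therefore
\[
 \sum_{M\in\Gamma}M=0\,,\qquad\frac1{|\Gamma|}\sum_{M\in\Gamma}M^T(\xi\otimes\xi)M=\frac{|\xi|^2}{d}\,I\qquad(\xi\in\R^d)\,.
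\]
Let $p_M:=(1-\sigma)/|\Gamma|$ for $M\ne I$, and $p_I:=\sigma+(1-\sigma)/|\Gamma|$.
Then $\sum p_MM=\sigma I$ and $\sum p_MM^TLM=L_\sigma$.

Each term of $R_M^{-1}\calE(R_MW)$ is linear in $M$.
Indeed, the first component of $\calE$ is linear in $v$, the convective term becomes $-(Mv\cdot\nabla)v$, and the remaining terms depend only on $Q$ and are multiplied by $M^T$.
Hence~\eqref{e:slow} is the equation
\begin{equation}\label{e:avg}
 \partial_t\wt W=\sum_{M\in\Gamma}p_M\calF_M(\wt W)\,.
\end{equation}

\emph{Step 2: The force.}
Let $N$ be a large integer.
Let $M\colon[0,T)\to\Gamma$ be right continuous and $T/N$-periodic, taking each value $M'\in\Gamma$ on one interval of length $p_{M'}T/N$ in each period.
Set $M(0-)=M(T)=I$.
Let $0=t_0<\dots<t_J=T$ be the endpoints of these intervals, so that $J=|\Gamma|N$.

We alternate impulses with free motion.
For $j=0,\dots,J$, we apply the force from Theorem~\ref{t:impulse} with the matrix $M(t_j)M(t_j-)^T$, with $\delta$ replaced by $N^{-2}$, and with $\calB$ replaced by the set of all states reached so far.
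If $j<J$, we then set $f=0$ for a time $t_{j+1}-t_j$.
We must show that all solutions survive each free motion and stay in a bounded subset of $H^s$, so that the next impulse can be chosen.

Let $\mathcal I$ be the union of the time intervals occupied by the impulses.
Remove them from the time axis, and in the new time variable let $Z(t):=R_{M(t)}^{-1}W(t)$.
Then $Z(0-)=W_0$, and
\begin{equation}\label{e:Z}
 \partial_tZ=\calF_{M(t)}(Z)\quad\text{on }(t_j,t_{j+1})\,,
 \qquad
 \norm{Z(t_j)-Z(t_j-)}_{H^{s-1}}\le N^{-2}\,.
\end{equation}

\emph{Step 3: A priori estimates.}
Let $K:=1+\sup\norm{\wt W(t)}_{C^2}$, where the supremum is over $t\in[0,T]$ and $W_0\in\calB$.
Suppose that $Z$ has been constructed on $[0,t_*]$, and that $\norm{Z}_{C^2}\le K+1$ there.
The constants below do not depend on $N$, $t_*$, $W_0$, or the choice of the impulses.

Each of the at most $|\Gamma|N+1$ jumps multiplies $1+H_{s-1}(Z)$ by at most $1+CN^{-2}$.
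Together with~\eqref{e:tame}, this gives
\begin{equation}\label{e:Zbound}
 \norm{Z(t)}_{H^{s-1}}\le C\qquad\text{on }[0,t_*]\,.
\end{equation}
Let $D:=Z-\wt W$, let $Q$ be the first component of $Z$, and let $h:=\ip{D,D}_Q$.
Between the jumps, \eqref{e:stab}, \eqref{e:avg}, and \eqref{e:Z} yield
\[
 h'\le Ch+2\sum_{M'\in\Gamma}\big(\mathbf 1_{\{M(t)=M'\}}-p_{M'}\big)\,g_{M'}(t)\,,
 \qquad g_{M'}:=\ip{D,\calF_{M'}(\wt W)}_Q\,.
\]
There $\partial_tQ$ is bounded in $L^\infty$ and $\partial_tD$ is bounded in $L^2$.
Also $\partial_t\calF_{M'}(\wt W)$ is bounded in $L^2$, because $\partial_t\wt W$ is bounded in $H^{s-2}$.
The jumps of $g_{M'}$ and of $h$ add up to $O(1/N)$.
So $g_{M'}$ is bounded and has bounded total variation.

The primitive of $\mathbf 1_{\{M(t)=M'\}}-p_{M'}$ that vanishes at $0$ is bounded by $T/N$.
Integrating by parts in time, we obtain
\[
 h(t)\le\frac CN+C\int_0^th(t')\,dt'\,,
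\]
and so $h\le C/N$.
Interpolation with~\eqref{e:Zbound} now gives
\begin{equation}\label{e:Dsmall}
 \norm{D(t)}_{H^{s-2}}\le CN^{-1/(2s-2)}\qquad\text{on }[0,t_*]\,.
\end{equation}

\emph{Step 4: Conclusion.}
Since $H^{s-2}\subset C^2$, for large $N$ the bound~\eqref{e:Dsmall} improves our assumption to $\norm{Z}_{C^2}\le K$.
For large $N$, each jump also has $C^2$ norm less than $1$.
So the assumption holds for as long as $Z$ is defined.
By~\eqref{e:tame} with $k=s$, each free motion then exists for the required time, and takes the bounded set of states left by the preceding impulse to a bounded subset of $H^s$.
This bound may depend on $N$ and on the earlier impulses, which is harmless.

The construction can therefore be completed.
As $M(T)=I$, we have $W(T')=Z(T)$.
The desired estimates follow from~\eqref{e:Dsmall} and $|\mathcal I|\le(|\Gamma|N+1)N^{-2}$ once $N$ is large.
\end{proof}

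We are now ready to prove Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
When $\sigma=0$, the slowed system reads
\[
 \wt Q\equiv Q_0\,,\qquad\partial_t\wt v=\Big(\mu+\frac\lambda d\Big)\frac{\Delta\wt v}{\rho(Q_0)}-\alpha\wt v\,.
\]
The second equation is linear, and is either uniformly parabolic or an ODE.
By~\eqref{e:moser} and $H^s\subset C^2$, its solutions are bounded in $C([0,1];H^s)$ when $W_0$ ranges over a bounded subset of $H^s$.
So Proposition~\ref{p:slow} applies, with $\sigma=0$ and $T=1$, to every such set.

Let $\calB_1:=\calB$.
For $k=1,2,\dots$, apply the proposition to $\calB_k$ with $\delta=2^{-k}\epsilon$, and let $\calB_{k+1}$ be the bounded set of final states.
Each stage lasts longer than $1$, and its force vanishes near its endpoints.
Concatenating these forces gives $f\in C^\infty([0,\infty);\calV)$, for which all solutions with data in $\calB$ are global.
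Summing over $k$ gives the bounds on $|\mathcal I|$ and on $Q(t)-Q_0$.
Finally, \eqref{e:tame} remains valid on bounded time intervals when a smooth force is added, so higher regularity of $W_0$ persists.
\end{proof}

\section{Preventing shocks in gas dynamics}\label{s:shocks}

\begin{proof}[Proof of Theorem~\ref{t:euler}]
For $d\ge2$ we only need to write the equations in the form~\eqref{e:main}.
For~\eqref{e:euler}, take $Q=(q,S)$ with $\rho=e^q$, and let $P(q,S):=p(e^q,S)$, so that $\partial_qP>0$.
Define
\[
 F*(q,S):=(q-\ln\det F,\,S)\,,\qquad
 A(Q):=\frac{\nabla_QP\otimes\nabla_QP}{\rho\,\partial_qP}+\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Then (H1)--(H2) hold and $X_{ij}=(-\delta_{ij},0)$.
Hence
\[
 \sum_{i,j}X_{ij}\partial_jv_i=(-\dv v,0)\,,\qquad\sum_jX_{ij}\cdot A\,\partial_jQ=-\frac{\partial_ip}{\rho}\,,
\]
which gives~\eqref{e:euler}.
The terms $\chi\nabla c$ and $-\alpha v$ are already part of~\eqref{e:main}.
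If $p$ does not depend on $S$, we may drop $S$ and take $A=P'(q)/\rho$; with $\mu>0$ this gives~\eqref{e:NS}.

For magnetohydrodynamics, append the magnetic field $B$ to $Q$.
Let $F*B:=FB/\det F$, and append the diagonal block $\rho^{-1}I$ to $A$.
The new components of $X_{ij}$ are $B_je_i-\delta_{ij}B$.
We obtain the induction equation
\[
 \partial_tB+v\cdot\nabla B=B\cdot\nabla v-B\dv v\,,
\]
which preserves $\dv B=0$, and the Lorentz force $\rho^{-1}(B\cdot\nabla B-\frac12\nabla|B|^2)$.
Theorem~\ref{t:main} thus applies in all these cases.

Now let $d=1$ and $p=\rho^3/3$, and let $f$ be any smooth force.
Then $z:=v+\rho$ solves $\partial_tz+z\partial_xz=f$, so its characteristics obey $\ddot x=f(t,x)$.
Take $\rho_0=1$ and $S_0=0$.
Fix $\epsilon>0$, and suppose that the solutions with $v_0=0$ and with $v_0=-\epsilon\sin(x-a)$, $a\in\T$, are all classical on $[0,T]$.

For each $a$, the two solutions share the characteristic issuing from $a$.
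Let $J(t,a)$ and $J_a(t)$ be the Jacobians of their respective characteristic flows along it.
Both are positive, and both solve $\ddot J=(\partial_xf)J$.
Initially they equal $1$, and their time derivatives are $0$ and $-\epsilon$.
Their Wronskian is constant, so $\partial_t(J_a/J)=-\epsilon J^{-2}$, and therefore
\[
 \epsilon\int_0^TJ(t,a)^{-2}\,dt<1\qquad\text{for all }a\in\T\,.
\]
Since $J(t,\cdot)$ has mean $1$, averaging in $a$ and Jensen's inequality give $T<1/\epsilon$.
As $\epsilon$ can be arbitrarily small, this proves the last claim.
\end{proof}

\section{Preventing implosions in viscous fluids}\label{s:viscous}

In this section we prove Theorem~\ref{t:NS}.
We have $W=(q,v)$, $\rho=e^q$, and $P(q)=p(e^q)$.
The slowed system is
\begin{equation}\label{e:slowNS}
 D_tq=-\sigma\dv v\,,\qquad\rho D_tv+\sigma\nabla P=L_\sigma v\,,\qquad\text{where }D_t:=\partial_t+\sigma v\cdot\nabla\,.
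\end{equation}
For $\sigma>0$, a change of the time variable turns this into the unforced system~\eqref{e:NS} with the large viscosity $\sigma^{-1}L_\sigma$.
We first show that such a viscosity brings large data close to equilibrium.
The high viscosity limit was recently studied by Danchin~\cite{Dan26}, and the effective velocity used below comes from the work of Hoff~\cite{Hof95} and Haspot~\cite{Has11}.
We include a proof of the version we need.

\begin{lemma}\label{l:visc}
Let $\calB\subset H^s$ be bounded, $R_0:=\sup_{\calB}\norm{q_0}_{L^\infty}$, and $\delta>0$.
There are $\sigma\in(0,1)$ and $T>0$ such that the solutions to~\eqref{e:slowNS} with data in $\calB$ exist on $[0,T]$, form a bounded subset of $C([0,T];H^s)$, and satisfy
\[
 \norm{q(T)}_{L^\infty}\le R_0+1\,,\qquad\norm{\nabla q(T)}_{H^{s-1}}+\norm{\nabla v(T)}_{H^{s-1}}\le\delta\,.
\]
\end{lemma}

\begin{proof}
We take $T=\Theta\sigma^{-2}$, and suppose that
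\begin{equation}\label{e:boot}
 \norm{q}_{H^s}\le K\,,\qquad\norm{\nabla v}_{H^{s-1}}\le K'\qquad\text{on }[0,T_*]\subset[0,T]\,.
\end{equation}
The parameters will be chosen in the order $K$, $K'$, $\Theta$, $\sigma$, with $\sigma$ small in terms of the others.
Constants $c_0,C_0$ depend only on $\calB$, $d$, $s$, $p$, and $L$, while $c,C$ may also depend on $K$.
We write $|g|_s^2:=\sum_{|\beta|=s}\norm{\partial^\beta g}_{L^2}^2$.
Note that $\frac d{dt}\int\rho g=\int\rho D_tg$ for any $g$, so $\int\rho$ and $\int\rho v$ are conserved.

\emph{Step 1: The effective velocity.}
On gradients, $L_\sigma$ acts as $\nu\Delta$ for some $\nu\in[\mu,\mu+\lambda]$.
Let
\[
 \psi:=\nu^{-1}\Delta^{-1}(P-\bar P)\,,\qquad u:=v-\sigma\nabla\psi-m(t)\,,
\]
where $m(t)\in\R^d$ is chosen so that $\int\rho u=0$.
Then $\norm{\nabla\psi}_{H^{s+1}}\le C$ and
\begin{equation}\label{e:u}
 \rho D_tu=L_\sigma u-\sigma\rho D_t\nabla\psi-\rho m'\,.
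\end{equation}
Since constant drifts commute with $\nabla\Delta^{-1}$, we have
\[
 D_t\nabla\psi=\sigma(v-\bar v)\cdot\nabla\nabla\psi-\sigma\nu^{-1}\nabla\Delta^{-1}\big((v-\bar v)\cdot\nabla P+P'(q)\dv v\big)\,,
\]
where $\Delta^{-1}$ acts on the mean-zero part.
Hence
\[
 \norm{D_t\nabla\psi}_{H^s}\le C\sigma\norm{\nabla v}_{H^{s-1}}\le C\sigma(\norm{u}_{H^s}+\sigma)\,.
\]

We test~\eqref{e:u} against $u$.
We also divide it by $\rho$, apply $\partial^\beta$ with $|\beta|=s$, and test against $\partial^\beta u$.
The term with $m'$ drops out both times.
With $\mathcal R:=\sigma^2(\norm{u}_{H^s}+\sigma)\norm{u}_{H^s}$, and using~\eqref{e:moser}, we get
\begin{gather*}
 \frac d{dt}\int\rho|u|^2\,dx+2\mu\norm{\nabla u}_{L^2}^2\le C\mathcal R\,,\\
 \frac d{dt}|u|_s^2+c|u|_{s+1}^2\le C\norm{u}_{H^{s+1}}\norm{u}_{H^s}+C\sigma K'\norm{u}_{H^s}^2+C\mathcal R\,.
\end{gather*}
By interpolation, $C\norm{u}_{H^{s+1}}\norm{u}_{H^s}\le\frac c2|u|_{s+1}^2+C\norm{u}_{L^2}^2$, and $\norm{u}_{L^2}\le C\norm{\nabla u}_{L^2}$ because $\int\rho u=0$.
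So for $\Lambda=\Lambda(K)$ large and $\sigma$ small, $Y:=\Lambda\int\rho|u|^2+|u|_s^2$ satisfies
\[
 Y'+c\norm{u}_{H^{s+1}}^2\le C\sigma^6\,.
\]
It follows that $\norm{u(t)}_{H^s}$, and the norm of $u$ in $L^2([t,t+1]\cap[0,T_*];H^{s+1})$, are at most $C(e^{-ct}+\sigma^3)$.
Let $\eta(t):=\sigma\norm{u(t)}_{H^{s+1}}$.
If $\sigma\Theta\le1$, then summing over unit intervals gives
\begin{equation}\label{e:eta}
 \int_0^{T_*}\eta\,dt\le C\sigma\,,\qquad\norm{\nabla v(t)}_{H^{s-1}}\le C(e^{-ct}+\sigma)\,.
\end{equation}
In particular, we can choose $K'=K'(K)$ so that the second bound in~\eqref{e:boot} improves to $K'/2$.

\emph{Step 2: The oscillation of the density.}
The first equation in~\eqref{e:slowNS} now reads
\begin{equation}\label{e:q}
 \partial_tq+\sigma(u+m)\cdot\nabla q+\sigma^2\nabla\psi\cdot\nabla q=-\sigma^2\nu^{-1}(P-\bar P)-\sigma\dv u\,.
\end{equation}
As $P$ is increasing, $P-\bar P$ is non-negative at a maximum of $q$ and non-positive at a minimum.
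By~\eqref{e:eta}, we thus have $\norm{q}_{L^\infty}\le R_0+1$ for small $\sigma$.
On this range $\nu^{-1}P'\ge c_0>0$.
Hence $\osc q:=\max q-\min q$ satisfies
\[
 \frac d{dt}\osc q\le-c_0\sigma^2\osc q+C_0\eta
\]
for almost every $t$.
If $\sigma$ is small in terms of $K$ and $\Theta$, then~\eqref{e:eta} yields
\begin{equation}\label{e:osc}
 \osc q(t)\le\omega(t):=(2R_0+1)e^{-c_0\sigma^2t}\,.
\end{equation}

\emph{Step 3: Derivatives of the density.}
Let $y:=|q|_s$.
We use the following consequence of the Gagliardo-Nirenberg inequalities: if $|\beta_1|+\dots+|\beta_k|=s$, then
\[
 \Big\|\prod_l\partial^{\beta_l}g_l\Big\|_{L^2}\le C_0\sum_l|g_l|_s\prod_{l'\ne l}\norm{g_{l'}}_{L^\infty}\,.
\]
Applying it to $q-\min q$ and $\nabla^2\psi$, we find that $|\nabla^2\psi|_s\le C_0|P|_s\le C_0y$, and that for $|\beta|=s$,
\begin{gather*}
 \norm{\partial^\beta P-P'(q)\partial^\beta q}_{L^2}\le C_0\,\omega y\,,\\
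 \norm{[\partial^\beta,\nabla\psi]\cdot\nabla q}_{L^2}\le C_0\big(\omega+\norm{\nabla^2\psi}_{L^\infty}\big)y\,.
\end{gather*}
The terms in~\eqref{e:q} that involve $u$ contribute at most $C\eta$ to $y'$.
So the energy estimate for~\eqref{e:q} is
\[
 y'\le\sigma^2\big(-c_0+C_0\omega+C_0\norm{\nabla^2\psi}_{L^\infty}\big)y+C\eta\,.
\]
By~\eqref{e:osc} and Bernstein's inequality, the $k$-th Littlewood-Paley block of $\nabla^2\psi$ is bounded pointwise by $C_0\min\{\omega,2^{-k}y\}$.
Summing in $k$ gives
\[
 \norm{\nabla^2\psi}_{L^\infty}\le C_0\,\omega\ln(e+y/\omega)\le C_0\,\omega^{1/2}\ln(e+y)\,.
\]
Therefore
\begin{equation}\label{e:y}
 y'\le\sigma^2\big(-c_0+C_0e^{-c_0\sigma^2t/2}\ln(e+y)\big)y+C\eta\,.
\end{equation}

Gronwall's lemma for $\ln(e+y)$ and~\eqref{e:eta} show that $y\le Y_0$ for small $\sigma$, where $Y_0$ does not depend on $K$, $K'$, or $\Theta$.
Choose $K$ so that $y\le Y_0$ and $\norm{q}_{L^\infty}\le R_0+1$ imply $\norm{q}_{H^s}\le K/2$.
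Then both bounds in~\eqref{e:boot} are improved, and they hold initially.
Since $\int\rho v$ is conserved, the mean of $v$ is bounded as well.
So the solutions exist on $[0,T]$ and are uniformly bounded in $H^s$.

Finally, there is $\Theta_0$, depending only on $c_0$, $C_0$, and $Y_0$, such that the bracket in~\eqref{e:y} is at most $-c_0/2$ when $\sigma^2t\ge\Theta_0$.
Hence
\[
 y(T)\le Y_0e^{-c_0(\Theta-\Theta_0)/2}+C\sigma\,.
\]
The lemma follows from this and~\eqref{e:eta} by taking $\Theta$ large and then $\sigma$ small.
\end{proof}

We also need the periodic version of the small data theorem of Matsumura and Nishida~\cite{MN80}, and we recall its short proof.

\begin{lemma}\label{l:small}
Let $k:=s-2$.
For each $R_0$ there is $\delta_0>0$ such that if $W_0\in H^s$, $\norm{q_0}_{L^\infty}\le R_0+2$, and $\norm{\nabla W_0}_{H^{k-1}}\le\delta_0$, then the solution to~\eqref{e:NS} with $f=0$ is global in $H^s$ and converges exponentially in $H^k$ to a constant state.
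\end{lemma}

\begin{proof}
By Galilean invariance we may assume $\int\rho v=0$.
Let $r:=q-\ln\bar\rho$ and $a:=p'(\bar\rho)$.
Then $r$ and each component of $v$ vanish somewhere at each time, so their $H^k$ norms are controlled by the $H^{k-1}$ norms of their gradients.
The equations are
\[
 \partial_tr+\dv v=-v\cdot\nabla r\,,\qquad\partial_tv+a\nabla r-\bar\rho^{-1}Lv=g\,,
\]
where $g=-v\cdot\nabla v-(p'(\rho)-a)\nabla r+(\rho^{-1}-\bar\rho^{-1})Lv$.
For a small constant $\kappa>0$, let
\[
 \mathcal H:=a\norm{r}_{H^k}^2+\norm{v}_{H^k}^2+\kappa\ip{v,\nabla r}_{H^{k-1}}\,,\qquad
 \mathcal D:=\norm{r}_{H^k}^2+\norm{v}_{H^{k+1}}^2\,.
\]
The linear terms contribute at most $-c\mathcal D$ to $\mathcal H'$.
While $\mathcal H\le1$, we have
\[
 \norm{g}_{H^{k-1}}+\norm{v\cdot\nabla r}_{H^{k-1}}\le C\mathcal H^{1/2}\mathcal D^{1/2}\,,\qquad
 |\ip{r,v\cdot\nabla r}_{H^k}|\le C\mathcal H^{1/2}\mathcal D\,.
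\]
So $\mathcal H'\le(-c+C\mathcal H^{1/2})\mathcal D$, and $\mathcal H$ decays exponentially if $\delta_0$ is small.
In particular, $W$ stays bounded in $C^2$, and by~\eqref{e:tame} it remains in $H^s$ for all time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:NS}]
Let $\calB$ be the ball of radius $R$ in $H^s$, let $R_0$ be as in Lemma~\ref{l:visc}, and let $\delta_0$ be as in Lemma~\ref{l:small}.
Take $\sigma$ and $T$ from Lemma~\ref{l:visc} with $\delta=\delta_0/2$.
Proposition~\ref{p:slow}, with a small enough $\delta$, gives $T'$ and a force in $C_c^\infty((0,T');\calV)$ for which all the states $W(T')$ satisfy the hypotheses of Lemma~\ref{l:small}.
We set $f=0$ after time $T'$.
\end{proof}

\section{Construction of the impulses}\label{s:impulse}

It remains to prove Theorem~\ref{t:impulse}.
We call a smooth vector field $U$ on $[0,1]\times\T^d$ a \emph{loop} if it vanishes for $t$ near $0$ and $1$, and its flow $\Phi_t$ satisfies $\Phi_1=\mathrm{id}$.
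It need not be divergence-free.
We write $(\nabla U)_{ij}=\partial_jU_i$.
For $x\in\T^d$ and a constant $\kappa$, consider the linear ODE
\begin{equation}\label{e:ode}
 \dot w=-\nabla U(t,\Phi_t(x))\,w+\kappa\det D\Phi_t(x)\,(LU)(t,\Phi_t(x))\,.
\end{equation}
Its solutions satisfy
\[
 w(1)=M_U(x)\,w(0)+\kappa\,\gamma_U(x)
\]
for a smooth matrix field $M_U$ and a smooth vector field $\gamma_U$ that depend only on $U$ and $L$.
The next lemma shows that this ODE describes what a fast loop does to the fluid.

\begin{lemma}\label{l:fast}
Let $U$ be a loop, let $\calB\subset H^s$ be bounded, and for $\tau>0$ let
\begin{equation}\label{e:force}
 f^\tau(t,x):=\big[\tau^{-2}(\partial_tU+U\cdot\nabla U)+\alpha\tau^{-1}U\big](t/\tau,x)\,.
\end{equation}
There is $C$ such that for all small $\tau$ and all $W_0\in\calB$, the solution to~\eqref{e:main} with $f=f^\tau$ exists on $[0,\tau]$ and satisfies
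\begin{gather*}
 \sup_{t\in[0,\tau]}\big\|W(t)-(0,\tau^{-1}U(t/\tau))\big\|_{H^s}\le C\,,\\
 \big\|W(\tau)-\big(Q_0,\ M_Uv_0+\gamma_U/\rho(Q_0)\big)\big\|_{L^\infty}\le C\tau\,.
\end{gather*}
\end{lemma}

\begin{proof}
Rescale time to $[0,1]$, and let $w:=v-\tau^{-1}U$ and $Z:=(Q,w)$.
The terms $\partial_tU$, $U\cdot\nabla U$, and $\alpha U$ cancel against the force, and~\eqref{e:main} becomes
\begin{equation}\label{e:fast}
 (\partial_t+U\cdot\nabla)Z=\Big(\sum_{i,j}X_{ij}(Q)\partial_jU_i\,,\ -(\nabla U)w+\frac{LU}{\rho(Q)}\Big)+\tau\calF(Z)\,.
\end{equation}
Without the last term, this is an ODE along the trajectories of $U$.
By (H1) and $\partial_tD\Phi_t=\nabla U(t,\Phi_t)D\Phi_t$, its solution $Z^0$ has
\[
 Q^0(t,\Phi_t(x))=D\Phi_t(x)*Q_0(x)\,.
\]
Hence $w^0(t,\Phi_t(x))$ solves~\eqref{e:ode} with $\kappa=1/\rho(Q_0(x))$.
Since $\Phi_1=\mathrm{id}$, we get
\[
 Z^0(1)=\big(Q_0,\ M_Uv_0+\gamma_U/\rho(Q_0)\big)\,.
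\]
Let $K_0$ be a bound for $|Q^0|$ that is valid for all $W_0\in\calB$.

Consider a time interval $[0,t_*]$ on which $\norm{Q}_{L^\infty}\le K_0+1$ and $1+H_s(Z)\le K_1$.
We claim that on it
\begin{equation}\label{e:fastenergy}
 \frac d{dt}H_s(Z)\le C_0(1+H_s(Z))+\tau C(K_1)\,,
\end{equation}
with $C_0$ independent of $K_1$.
Indeed, the term $\tau\calF(Z)$, including its effect on the weight $A(Q)$, contributes at most $\tau C(K_1)$ by the computation that proved~\eqref{e:tame}.
The rest of $(\partial_t+U\cdot\nabla)A(Q)$ is bounded in terms of $K_0$ and $U$.
By~\eqref{e:moser}, the commutators $[\partial^\beta,U]\cdot\nabla Z$ with $|\beta|\le s$ are bounded in $L^2$, and the first term on the right of~\eqref{e:fast} is bounded in $H^s$, by $C(K_0,U)(1+\norm{Z}_{H^s})$.
This proves~\eqref{e:fastenergy}.

Choose $K_1:=4e^{C_0}(1+\sup_\calB H_s(W_0))$.
For small $\tau$, \eqref{e:fastenergy} gives $1+H_s(Z)\le K_1/2$ on $[0,t_*]$.
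Moreover $\norm{\calF(Z)}_{L^\infty}\le C(K_1)$, so Gronwall's lemma along the trajectories of $U$ gives $\norm{Z-Z^0}_{L^\infty}\le C\tau$.
In particular $\norm{Q}_{L^\infty}\le K_0+\frac12$ for small $\tau$.
Both assumptions are thus improved, so we can take $t_*=1$, and the lemma follows.
\end{proof}

We build loops from the vector fields
\begin{equation}\label{e:fields}
 e_j\,,\qquad e_i\sin x_j\,,\qquad e_k\,b(x_j)\quad(k\ne j)\,,\qquad\text{where }b(y):=\frac{4\sin y}{5+3\cos y}\,.
\end{equation}
For such a field $V$ and $r\in\R$, the \emph{leg} $(V,r)$ is the flow $U=a'(t)V(x)$ on some time interval.
Here $a$ is smooth, equals $0$ near the left endpoint, and equals $r$ near the right one.
A leg moves particles by the time $r$ map of $V$.
As the right side of~\eqref{e:ode} is linear in $U$, its effect on $w$ also depends only on $V$ and $r$.

We have $V\cdot\nabla V=0$ for all the fields in~\eqref{e:fields} except $e_j\sin x_j$, for which $V\cdot\nabla V=\frac12e_j\sin2x_j$.
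So if $U$ is a concatenation of legs, then the force~\eqref{e:force} takes values in $\calV$.

\begin{lemma}\label{l:loop}
For each $M\in SL(d,\R)$ and $\delta>0$ there is a loop $U$, made of finitely many legs, with $M_U\equiv M$ and $\norm{\gamma_U}_{C^s}\le\delta$.
\end{lemma}

\begin{proof}
If a loop $U_1$ is followed by a loop $U_2$, the resulting loop has the pair
\begin{equation}\label{e:compose}
 \big(M_{U_2}M_{U_1},\ M_{U_2}\gamma_{U_1}+\gamma_{U_2}\big)\,.
\end{equation}
The matrices $I+\ell E_{ij}$, with $i\ne j$ and $\ell\in\R$, generate $SL(d,\R)$.
So it suffices to treat one of them.

Let $\varphi$ be the time $\ln2$ map of $\dot y=\sin y$, so that $\tan\frac{\varphi(y)}2=2\tan\frac y2$.
A direct computation gives
\[
 \varphi'(y)=\frac4{5-3\cos y}\,,\qquad b(\varphi(y))=\sin y\,.
\]
For $r\in\R$, consider the four successive legs
\begin{equation}\label{e:four}
 (e_j\sin x_j,\ \ln2)\,,\quad(e_i\,b(x_j),\ r)\,,\quad(e_j\sin x_j,\ -\ln2)\,,\quad(e_i\sin x_j,\ -r)\,.
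\end{equation}
They compress the fluid, shear it, undo the compression, and undo the shear.
A particle starting with $x_j=y$ has its $j$-th coordinate moved to $\varphi(y)$ and back.
Its $i$-th coordinate changes by $rb(\varphi(y))-r\sin y=0$.
So~\eqref{e:four} is a loop.

We first solve~\eqref{e:ode} with $\kappa=0$.
The first leg divides $w_j$ by $\varphi'(y)$, and the third restores it.
Since $b'(\varphi(y))=\cos y/\varphi'(y)$, the second leg adds $-r\cos y\,\varphi'(y)^{-2}w_j(0)$ to $w_i$.
The fourth adds $r\cos y\,w_j(0)$ to $w_i$, and nothing else changes.
Thus $M_U=I+r\,m(x_j)E_{ij}$, where
\[
 m(y):=\cos y\,\big(1-\varphi'(y)^{-2}\big)=\frac{-9\cos y+30\cos^2y-9\cos^3y}{16}\,.
\]
This is a trigonometric polynomial of degree $3$, and its mean is $\frac{15}{16}$.

Next take $\kappa=1$ and $w(0)=0$.
In the first and third legs $LU$ is parallel to $e_j$, and in the other two it is parallel to $e_i$.
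The quantities $x_j$, $\det D\Phi_t$, and $w_j$ are constant during the second and fourth legs.
So their evolution in the third leg retraces that in the first, and $w_j(1)=0$.
The component $w_i$ changes only in the second and fourth legs, by $r$ times a smooth function of $y$.
Hence $\gamma_U=r\,g(x_j)e_i$ for a smooth function $g$ that does not depend on $r$.
Since $U$ and $LU$ are odd in $x$ and $\nabla U$ is even, $g$ is odd and thus has mean zero.

The legs $(e_j,\pm\theta)$ are translations and do not change $w$.
Placing~\eqref{e:four} between $(e_j,\theta)$ and $(e_j,-\theta)$ therefore replaces $x_j$ by $x_j+\theta$ in $M_U$ and $\gamma_U$.
Let $N\ge4$ and $r=\frac{16\ell}{15N}$, and concatenate the $N$ loops with $\theta=2\pi k/N$, $k=1,\dots,N$.
By~\eqref{e:compose}, $E_{ij}^2=0$, and $E_{ij}e_i=0$, the result has
\begin{align*}
 M_U&=I+\frac{16\ell}{15N}\sum_{k=1}^Nm\Big(x_j+\frac{2\pi k}N\Big)E_{ij}=I+\ell E_{ij}\,,\\
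 \gamma_U&=\frac{16\ell}{15N}\sum_{k=1}^Ng\Big(x_j+\frac{2\pi k}N\Big)e_i\,.
\end{align*}
As $g$ is smooth and has mean zero, $\gamma_U\to0$ in $C^s$ when $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:impulse}]
By Lemma~\ref{l:loop} and~\eqref{e:moser}, there is a loop $U$ made of legs such that $M_U\equiv M$ and $\norm{\gamma_U/\rho(Q_0)}_{H^s}\le\delta/2$ for all $W_0\in\calB$.
Then $f^\tau\in C_c^\infty((0,\tau);\calV)$.
By Lemma~\ref{l:fast} and $U(1)=0$, the difference
\[
 W(\tau)-\big(Q_0,\ Mv_0+\gamma_U/\rho(Q_0)\big)
\]
is bounded in $H^s$ and is $O(\tau)$ in $L^2$, uniformly over $\calB$.
By interpolation, its $H^{s-1}$ norm is at most $\delta/2$ for all small $\tau$.
Any such $\tau<\delta$ and the force $f^\tau$ have the required properties.
\end{proof}

\begin{thebibliography}{MRRS22}

\bibitem[AS05]{AS05} A.~A. Agrachev and A.~V. Sarychev. Navier-Stokes equations: controllability by means of low modes forcing. \emph{J. Math. Fluid Mech.} 7, 2005.

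\bibitem[Agr26]{Agr26} A.~Agresti. On the absence of blow-up in the 3D Navier-Stokes equations with transport noise. arXiv:2607.15140, 2026.

\bibitem[BH17]{BH17} J.~Bedrossian and S.~He. Suppression of blow-up in Patlak-Keller-Segel via shear flows. \emph{SIAM J. Math. Anal.} 49, 2017.

\bibitem[BSV23]{BSV23} T.~Buckmaster, S.~Shkoller, and V.~Vicol. Formation of point shocks for 3D compressible Euler. \emph{Comm. Pure Appl. Math.} 76, 2023.

\bibitem[CGSS23]{CGSS23} G.~Cao-Labora, J.~G\'omez-Serrano, J.~Shi, and G.~Staffilani. Non-radial implosion for compressible Euler and Navier-Stokes in $\T^3$ and $\R^3$. arXiv:2310.05325, 2023.

\bibitem[CS07]{CS07} P.-H. Chavanis and C.~Sire. Kinetic and hydrodynamic models of chemotactic aggregation. \emph{Physica A} 384, 2007.

\bibitem[CT08]{CT08} B.~Cheng and E.~Tadmor. Long-time existence of smooth solutions for the rapidly rotating shallow-water and Euler equations. \emph{SIAM J. Math. Anal.} 39, 2008.

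\bibitem[Chr07]{Chr07} D.~Christodoulou. \emph{The formation of shocks in 3-dimensional fluids}. European Mathematical Society, 2007.

\bibitem[Cor96]{Cor96} J.-M. Coron. On the controllability of 2-D incompressible perfect fluids. \emph{J. Math. Pures Appl.} 75, 1996.

\bibitem[Dan26]{Dan26} R.~Danchin. High viscosity limit for the multi-dimensional compressible Navier-Stokes equations. arXiv:2603.15209, 2026.

\bibitem[FHLN22]{FHLN22} F.~Flandoli, M.~Hofmanov\'a, D.~Luo, and T.~Nilssen. Global well-posedness of the 3D Navier-Stokes equations perturbed by a deterministic vector field. \emph{Ann. Appl. Probab.} 32, 2022.

\bibitem[FL21]{FL21} F.~Flandoli and D.~Luo. High mode transport noise improves vorticity blow-up control in 3D Navier-Stokes equations. \emph{Probab. Theory Related Fields} 180, 2021.

\bibitem[Gra98]{Gra98} M.~Grassin. Global smooth solutions to Euler equations for a perfect gas. \emph{Indiana Univ. Math. J.} 47, 1998.

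\bibitem[Hah50]{Hah50} E.~L. Hahn. Spin echoes. \emph{Phys. Rev.} 80, 1950.

\bibitem[Has11]{Has11} B.~Haspot. Existence of global strong solutions in critical spaces for barotropic viscous fluids. \emph{Arch. Ration. Mech. Anal.} 202, 2011.

\bibitem[Hof95]{Hof95} D.~Hoff. Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data. \emph{J. Differential Equations} 120, 1995.

\bibitem[IXZ21]{IXZ21} G.~Iyer, X.~Xu, and A.~Zlato\v s. Convection-induced singularity suppression in the Keller-Segel and other non-linear PDEs. \emph{Trans. Amer. Math. Soc.} 374, 2021.

\bibitem[JR26]{JR26} S.~Jiao and M.~Romito. Delayed blow-up in 3D fluids via pseudo-transport noise. arXiv:2605.28194, 2026.

\bibitem[Kaw83]{Kaw83} S.~Kawashima. \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}. Thesis, Kyoto University, 1983.

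\bibitem[KX16]{KX16} A.~Kiselev and X.~Xu. Suppression of chemotactic explosion by mixing. \emph{Arch. Ration. Mech. Anal.} 222, 2016.

\bibitem[Lax64]{Lax64} P.~D. Lax. Development of singularities of solutions of nonlinear hyperbolic partial differential equations. \emph{J. Math. Phys.} 5, 1964.

\bibitem[LT04]{LT04} H.~Liu and E.~Tadmor. Rotation prevents finite-time breakdown. \emph{Physica D} 188, 2004.

\bibitem[Maj84]{Maj84} A.~Majda. \emph{Compressible fluid flow and systems of conservation laws in several space variables}. Springer, 1984.

\bibitem[MN80]{MN80} A.~Matsumura and T.~Nishida. The initial value problem for the equations of motion of viscous and heat-conductive gases. \emph{J. Math. Kyoto Univ.} 20, 1980.

\bibitem[MRRS22]{MRRS22} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel. On the implosion of a compressible fluid II: Singularity formation. \emph{Ann. of Math.} 196, 2022.

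\bibitem[Ner11]{Ner11} H.~Nersisyan. Controllability of the 3D compressible Euler system. \emph{Comm. Partial Differential Equations} 36, 2011.

\bibitem[Sid85]{Sid85} T.~C. Sideris. Formation of singularities in three-dimensional compressible fluids. \emph{Comm. Math. Phys.} 101, 1985.

\bibitem[Tay11]{Tay11} M.~E. Taylor. \emph{Partial differential equations III: Nonlinear equations}. Springer, second edition, 2011.

\bibitem[VKL99]{VKL99} L.~Viola, E.~Knill, and S.~Lloyd. Dynamical decoupling of open quantum systems. \emph{Phys. Rev. Lett.} 82, 1999.

\end{thebibliography}
\end{document}
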